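\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ran}{Ran}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\gH}{\mathfrak{H}}
\newcommand{\gM}{\mathfrak{M}}
\newcommand{\gQ}{\mathfrak{Q}}
\newcommand{\gh}{\mathfrak{h}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\ba}{\boldsymbol{\alpha}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\cz}{\mathbb{C}}
\newcommand{\rz}{\mathbb{R}}
\newcommand{\emb}{e_{\mathrm{mb}}}

\begin{document}

\title{On the Existence of an Optimal Dirac Sea}
\author{Claude}
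\date{Autonomous unpublished manuscript}

\begin{abstract}
According to Mittleman, the Dirac sea of an atom should be chosen so that the no-pair ground state energy is maximal. We show that in Hartree-Fock approximation this max-min problem has a solution for all nuclear charges $Z\le124$ and all electron numbers $q\le174$ at the physical value of $\alpha$, whether the shells are closed or open. If $\alpha q^{3/4}$ is small, then near the Furry sea the problem is concave, has a rotation invariant solution, and is the convexification of the Dirac-Fock min-max. For the correlated many-body energy the answer is the opposite: for $q\ge2$ and weak interaction, no sea near the Furry sea is even a local maximizer.
\end{abstract}

\maketitle

\section{Introduction}

The Hamiltonian of a relativistic atom is defined only after one has decided which one-particle states are electrons and which belong to the Dirac sea. If $\Lambda$ is the projection onto the former, $q$ electrons are described by the no-pair operator (Sucher \cite{Sucher})
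\begin{equation}\label{nopair}
H_\Lambda=\Lambda^{\otimes q}\Big(\sum_{j=1}^q D_{Z,j}+\sum_{i<j}\frac{\alpha}{|\bx_i-\bx_j|}\Big)\Lambda^{\otimes q},
\end{equation}
where $D_Z$ is the Coulomb-Dirac operator. The projection cannot be omitted (Brown and Ravenhall \cite{BR}), and the spectrum depends on it. Mittleman \cite{Mittleman} proposed to let the energy decide. In its usual formulation, his principle selects the sea with the highest ground state energy. In Hartree-Fock approximation this max-min problem is expected to lead to the Dirac-Fock equations.

Barbaroux, Farkas, Helffer, and Siedentop \cite{BFHS} solved the inner minimization problem for seas given by a mean field. They also derived the Euler equations of the full problem, and left open whether a maximizer exists. For closed shells and weak interaction, a Dirac-Fock solution provides one (Barbaroux, Esteban, and S\'er\'e \cite{BES}; see also Huber and Siedentop \cite{HS}). With one electron outside closed shells, no Dirac-Fock solution together with its own sea solves the problem \cite{BES}, although for $q=1$ the two energies agree \cite{BHS}. More recently, Meng \cite{Meng} bounded the difference between the max-min value and the Dirac-Fock energy of S\'er\'e \cite{Sere} for weak interaction and large velocity of light. To our knowledge, the existence of a maximizer has remained open outside these special perturbative cases.

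Less is known about \eqref{nopair} itself. Meng and Siedentop \cite{MS} compare the ground state energies for different seas as $Z\to\infty$. In quantum chemistry, a variational optimization of the projection has been proposed to define the exact no-pair correlation energy \cite{Saue}. We know of no rigorous result on maximizers in this setting.

We address the existence question in both settings. In Hartree-Fock approximation we maximize over the stable seas, i.e., essentially all those in which electrons have nonnegative energy and sea states have nonpositive energy. We show that there is a maximizer whenever
\[
\alpha Z<\frac{2}{\pi/2+2/\pi}\quad\text{and}\quad \alpha q\le\frac4\pi
\]
(Theorem \ref{t:exist}). This covers the whole periodic table and involves no assumption on the shell structure.

Next we assume that $\alpha q^{3/4}$ is small, which allows for heavy neutral atoms as $\alpha\to0$. Then the max-min value lies below the energy of every Dirac-Fock solution, and we characterize equality (Theorem \ref{t:DF}). Among the seas near the Furry sea, i.e., near the negative spectral subspace of $D_Z$, the problem is concave. It has a rotation invariant solution, even for open shells, and its value is obtained by extending the Dirac-Fock min-max to statistical mixtures (Theorem \ref{t:dual}).

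Beyond Hartree-Fock theory the principle breaks down. For $q\ge2$ and weak interaction, every sea near the Furry sea can be improved by an arbitrarily small change (Theorem \ref{t:corr}). In particular, neither the Furry sea nor a Dirac-Fock sea is a local maximizer. The gain is of order $\alpha^2$, like the correlation energy itself.

The positive and the negative result have the same origin. Suppose that an electron state $u$ receives an admixture of a sea state which tends weakly to zero. For a Slater determinant this can only lower the energy, which gives upper semi-continuity. In a correlated state, however, $u$ can be chosen as a fast electron whose partner is fast, too. Transferring $u$ to the sea then leaves a highly excited ion behind and raises the energy. Thus the mechanism of Brown and Ravenhall, which the projection was meant to remove, reappears in the optimization of the projection.

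Concavity of the energy in the negative directions is an idea of Esteban and S\'er\'e \cite{ES}, and a perturbative form of the inequality in Theorem \ref{t:DF} is contained in \cite{BES}.

The paper is organized as follows. Section \ref{s:def} introduces the seas and the energies. Section \ref{s:max} contains the maximization. In Section \ref{s:prop} we relate the maximizers to the Dirac-Fock equations, and Section \ref{s:corr} treats correlated electrons. Section \ref{s:out} lists what we leave open. The appendices contain estimates on mean fields and a wave packet construction.

\section{Definition of the Problem}\label{s:def}

We use units in which $\hbar$, the velocity of light, and the electron mass equal one. Then
\[
D_Z:=\ba\cdot\frac1i\nabla+\beta-\frac{\nu}{|\bx|},\qquad \nu:=\alpha Z,
\]
acts in $\gH:=L^2(\rz^3)\otimes\cz^4$. Let $\gQ:=H^{1/2}(\rz^3)\otimes\cz^4$, with norm $\|\psi\|_\gQ:=\||D_0|^{1/2}\psi\|$ and dual $\gQ^*$. By Kato's inequality, $D_Z$ is a bounded form on $\gQ$. We write $\gH^0_\pm$ for the spectral subspaces of $D_0$ and set $\gQ^0_\pm:=\gH^0_\pm\cap\gQ$. Throughout the paper,
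\[
0\le\nu<\nu_c:=\frac{2}{\pi/2+2/\pi}.
\]
The inequality of Tix \cite{Tix} and of Burenkov and Evans \cite{BE} on $\gQ^0_+$, and $D_Z\le D_0$ on $\gQ^0_-$, give
\begin{equation}\label{signs}
(u,D_Zu)\ge\Big(1-\frac{\nu}{\nu_c}\Big)\|u\|_\gQ^2,\qquad (w,D_Zw)\le-\|w\|_\gQ^2
\end{equation}
for $u\in\gQ^0_+$ and $w\in\gQ^0_-$. Unless stated otherwise, $c$ and $C$ denote positive constants that depend only on $\nu$. The Schatten norms are $\|\cdot\|_p$.

Let $F$ be the space of self-adjoint $\gamma$ with $\tr(|D_0||\gamma|)<\infty$. For $\gamma\in F$ we denote by $\rho_\gamma$ its density, by $\varphi^{(\gamma)}:=\rho_\gamma*|\cdot|^{-1}$ its potential, and by $W^{(\gamma)}$ the difference of $\varphi^{(\gamma)}$ and the operator with kernel $\gamma(x,y)/|\bx-\by|$. Here $x=(\bx,s)$ is a space-spin variable. We set $D^{(\gamma)}:=D_Z+\alpha W^{(\gamma)}$ and
\[
Q[\gamma,\gamma']:=\tfrac12\tr(W^{(\gamma)}\gamma'),\qquad D[\rho,\sigma]:=\frac12\iint\frac{\rho(\bx)\sigma(\by)}{|\bx-\by|}\,\rd\bx\,\rd\by .
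\]
The Hartree-Fock functional is $\cE(\gamma):=\tr(D_Z\gamma)+\alpha Q[\gamma,\gamma]$, so that
\begin{equation}\label{expand}
\cE(\gamma+\eta)=\cE(\gamma)+\tr(D^{(\gamma)}\eta)+\alpha Q[\eta,\eta].
\end{equation}
We recall from \cite[Section 2 and Appendix]{BFHS} that $W^{(\gamma)}$ is bounded, that $0\le W^{(\gamma)}\le\varphi^{(\gamma)}$ for $\gamma\ge0$, and that
\begin{equation}\label{Qbounds}
-\frac\pi4\tr(|D_0|\gamma^2)\le Q[\gamma,\gamma]\le D[\rho_\gamma,\rho_\gamma]\le\frac\pi4\|\gamma\|_1\tr(|D_0||\gamma|).
\end{equation}

We label a sea by the projection $\Lambda$ onto its orthogonal complement $L$, the electron space.

\begin{definition}
An orthogonal projection $\Lambda$ with range $L$ is a \emph{stable sea} if
\begin{enumerate}
\item[(i)] $L=\{u+Ku\,|\,u\in\gH^0_+\}$ with a bounded operator $K:\gH^0_+\to\gH^0_-$ such that $K$ and $K^*$ map $\gQ$-vectors to $\gQ$-vectors;
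\item[(ii)] $D_Z\ge0$ on $L\cap\gQ$ and $D_Z\le0$ on $L^\perp\cap\gQ$.
\end{enumerate}
The set of stable seas is denoted by $\cS$.
\end{definition}

Note that $L^\perp=\{w-K^*w\,|\,w\in\gH^0_-\}$, and that the free sea $K=0$ is stable by \eqref{signs}. The next lemma shows that (i) is merely a regularity condition.

\begin{lemma}\label{l:class}
For stable seas, the norms of $K$ and $K^*$ on $\gQ$ and on $\gH$ are bounded by $C$. Every orthogonal projection that leaves $\gQ$ invariant and fulfills {\rm(ii)} is a stable sea.
\end{lemma}

\begin{proof}
Write $y\in\gQ$ as $y_++y_-$ with $y_\pm\in\gQ^0_\pm$. By $D_Z\le D_0$ and \eqref{signs},
\begin{equation}\label{cone}
\begin{split}
(y,D_Zy)\ge0&\ \Longrightarrow\ \|y_-\|_\gQ\le\|y_+\|_\gQ,\\
(y,D_Zy)\le0&\ \Longrightarrow\ \|y_+\|_\gQ\le C\|y_-\|_\gQ .
\end{split}
\end{equation}
This bounds $K$ and $K^*$ on $\gQ$. Duality and interpolation bound them on $\gH$.

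For the second claim we have $\gQ=L_1\oplus L_2$ with $L_1:=L\cap\gQ$ and $L_2:=L^\perp\cap\gQ$. By \eqref{cone}, $L_1+\gQ^0_-$ is a closed direct sum. The form $D_Z$ is an isomorphism from $\gQ$ onto $\gQ^*$, since
\[
\Re(y_+-y_-,D_Zy)=(y_+,D_Zy_+)-(y_-,D_Zy_-)\ge c\|y\|_\gQ^2 .
\]
Suppose that $y$ is $D_Z$-orthogonal to $L_1+\gQ^0_-$. Orthogonality to $\gQ^0_-$ shows that the left side equals $(y,D_Zy)$. Writing $y=y_1+y_2$ with $y_j\in L_j$, orthogonality to $L_1$ gives $(y,D_Zy)=(y_2,D_Zy_2)-(y_1,D_Zy_1)\le0$. Hence $y=0$, and $L_1+\gQ^0_-=\gQ$.

Thus $L_1$ is the graph of a bounded $K:\gQ^0_+\to\gQ^0_-$. In the same way, $L_2$ is the graph of a bounded $K':\gQ^0_-\to\gQ^0_+$. Since $L_1\perp L_2$, we have $K'=-K^*$. So $K$ is also bounded on $\gQ^*$, and therefore on $\gH$. As $L_1$ is dense in $L$, (i) follows.
\end{proof}

Given $q\in\mathbb N$ and $\Lambda\in\cS$, the no-pair Hartree-Fock energy is
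\begin{equation}\label{e}
e(\Lambda):=\inf\{\cE(\gamma)\,|\,\gamma\in F\text{ orthogonal projection},\ \tr\gamma=q,\ \gamma\le\Lambda\}.
\end{equation}
We call a minimizer a \emph{ground state for $\Lambda$}. Mittleman's energy is
\[
M:=\sup\{e(\Lambda)\,|\,\Lambda\in\cS\}.
\]
In \cite{BFHS} positrons are admitted in the inner problem and are then shown to be absent. Lemma \ref{l:red} extends this to all regular seas. For general stable seas we take \eqref{e} as the definition. Finally, $\emb(\Lambda)$ denotes the infimum of the form \eqref{nopair} on normalized $H^{1/2}$-functions in $\bigwedge^qL$.

\section{Maximization of the Energy}\label{s:max}

\subsection{Weak Limits of Seas}

We say that $\Lambda_n\rightharpoonup\Lambda$ if $K_n\to K$ in the weak operator topology. By Lemma \ref{l:class}, $K_nu\rightharpoonup Ku$ and $K_n^*w\rightharpoonup K^*w$ then hold in $\gQ$ for all $u\in\gQ^0_+$ and $w\in\gQ^0_-$.

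\begin{lemma}\label{l:compact}
Every sequence in $\cS$ has a subsequence converging weakly to an element of $\cS$.
\end{lemma}

\begin{proof}
By Lemma \ref{l:class}, a subsequence of $K_n$ converges weakly to an operator $K$ that fulfills (i). Let $y=u+Ku$ with $u\in\gQ^0_+$, and put $r_n:=(K_n-K)u\in\gQ^0_-$. Then $r_n\rightharpoonup0$, and by \eqref{signs},
\[
0\le(y+r_n,D_Z(y+r_n))=(y,D_Zy)+(r_n,D_Zr_n)+o(1)\le(y,D_Zy)+o(1).
\]
The same argument applies to $w-K^*w$ with reversed signs, since $(K_n^*-K^*)w\in\gQ^0_+$.
\end{proof}

\subsection{Upper Semi-Continuity}

We use the following decoupling property of the Coulomb energy. Consider
\begin{equation}\label{four}
\iint\frac{\overline{f_1(x)}f_2(x)\,\overline{f_3(y)}f_4(y)}{|\bx-\by|}\,\rd x\,\rd y ,
\end{equation}
where each $f_j$ is either a fixed element of $\gQ$ or a sequence tending weakly to zero in $\gQ$. If both kinds occur, then \eqref{four} tends to zero.

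Indeed, such sequences are bounded in $L^{12/5}$ and tend to zero in $L^{12/5}_{\rm loc}$. Hence the product of a fixed function and a sequence tends to zero in $L^{6/5}$, and the product of two sequences tends to zero weakly in $L^{6/5}$. The claim follows since the Coulomb form is bounded on $L^{6/5}$.

\begin{lemma}\label{l:usc}
Assume $\alpha q\le4/\pi$ and $\Lambda_n\rightharpoonup\Lambda$ in $\cS$. Then $\limsup e(\Lambda_n)\le e(\Lambda)$.
\end{lemma}

\begin{proof}
We pass to a subsequence along which $e(\Lambda_n)$ tends to its limit superior. Let $\gamma=XX^*$ with an isometry $X:\cz^q\to L\cap\gQ$, and write $X=(1+K)U$ with $U:\cz^q\to\gQ^0_+$. Put
\[
X_n:=(1+K_n)U=X+R_n .
\]
The columns of $R_n$ lie in $\gQ^0_-$ and tend weakly to zero. Along a further subsequence, $R_n^*R_n\to G\ge0$, and thus
\[
S_n:=(X_n^*X_n)^{-1}\to S:=(1+G)^{-1}\le1 .
\]
The projection $\gamma_n:=X_nS_nX_n^*$ is admissible for $e(\Lambda_n)$. We expand its energy in $X$ and $R_n$. The mixed one-particle terms tend to zero by weak convergence, and the mixed interaction terms are of the form \eqref{four}. Therefore
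\begin{equation}\label{split}
\cE(\gamma_n)=\cE(XSX^*)+\cE(\eta_n)+o(1),\qquad \eta_n:=R_nS_nR_n^*\ge0 .
\end{equation}

We have $\tr\eta_n\to q-\tr S<q$. Hence \eqref{signs} and \eqref{Qbounds} give, for large $n$,
\[
\cE(\eta_n)\le\Big(-1+\frac{\pi\alpha q}{4}\Big)\tr(|D_0|\eta_n)\le0 .
\]
For the first term in \eqref{split}, diagonalize $XSX^*=\sum_is_i|\psi_i\rangle\langle\psi_i|$. Here $0<s_i\le1$, and $\gamma=\sum_i|\psi_i\rangle\langle\psi_i|$. Then
\[
\cE(XSX^*)=\sum_is_i(\psi_i,D_Z\psi_i)+\alpha\sum_{i<j}s_is_j\big(\psi_i\wedge\psi_j,|\bx-\by|^{-1}\psi_i\wedge\psi_j\big).
\]
All summands are nonnegative, since $\Lambda$ is stable. So $\cE(XSX^*)\le\cE(\gamma)$. Altogether $\limsup e(\Lambda_n)\le\cE(\gamma)$, and $\gamma$ was arbitrary.
\end{proof}

\subsection{Existence of a Maximizer}

\begin{theorem}\label{t:exist}
Assume $\alpha Z<\nu_c$ and $\alpha q\le4/\pi$. Then there is a stable sea $\Lambda_*$ with $e(\Lambda_*)=M$.
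\end{theorem}

\begin{proof}
Apply Lemmata \ref{l:compact} and \ref{l:usc} to a maximizing sequence.
\end{proof}

\begin{rem}
For $\alpha=1/137.036$ the hypotheses read $Z\le124$ and $q\le174$. The nucleus enters only through \eqref{signs} and $D_Z\le D_0$. Hence the theorem also holds for extended nuclei and for molecules of total nuclear charge $Z$. It also holds on every nonempty weakly closed subset of $\cS$.
\end{rem}

\section{Properties of the Maximizers: Relation to Dirac-Fock Theory}\label{s:prop}

From now on we assume $\nu<\sqrt3/2$. Then $D_Z$ is self-adjoint on $H^1(\rz^3)\otimes\cz^4$, its negative spectrum is $(-\infty,-1]$, and
\[
c|D_0|\le|D_Z|\le3|D_0|
\]
(Brummelhuis, R\"ohrl, and Siedentop \cite{BRS} and Hardy's inequality). We denote its spectral subspaces by $\gH^Z_\pm$ and the projection onto $\gH^Z_+$ by $\Lambda^Z$.

The small parameter of this section is $\alpha q^{3/4}$. For $q\le Z$ it is at most $\alpha^{1/4}$.

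\subsection{Comparison with Dirac-Fock Solutions}

A \emph{Dirac-Fock solution} is a projection $\gamma\in F$ of rank $q$ whose range is spanned by eigenvectors of $D^{(\gamma)}$ with eigenvalues in $[0,1]$.

\begin{theorem}\label{t:DF}
There is $c_\nu>0$ such that, if $\alpha q^{3/4}\le c_\nu$, then
\[
e(\Lambda)\le\cE(\gamma)
\]
for every Dirac-Fock solution $\gamma$ and every $\Lambda\in\cS$. Equality holds if and only if $\gamma$ is a ground state for $\Lambda$. In particular $M\le\cE(\gamma)$, and if $M=\cE(\gamma)$, then $\gamma$ and all its rotations are ground states for every maximizer.
\end{theorem}

\begin{proof}
\textbf{Step 1. A Priori Bound:} Let $\psi$ maximize $(\psi,|D_Z|\psi)$ among normalized vectors in $\Ran\gamma$, and call the maximum $T$. Put $\tilde\psi:=\mathrm{sgn}(D_Z)\psi$. By Lemma \ref{l:screen} and Jensen's inequality, the expectations of $W^{(\gamma)}$ in $\psi$ and in $\tilde\psi$ are at most $C(qT)^{3/4}T^{1/4}$. Hence
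\[
T=(\tilde\psi,D^{(\gamma)}\psi)-\alpha(\tilde\psi,W^{(\gamma)}\psi)\le1+C\alpha q^{3/4}T .
\]
So $T\le2$ for small $c_\nu$. Consequently
\begin{equation}\label{apriori}
\varphi^{(\gamma)}\le Cq^{3/4}|D_0|^{1/4},\qquad (w,D^{(\gamma)}w)\le-\tfrac12\|w\|_\gQ^2\quad\text{for }w\in\gQ^0_- .
\end{equation}

\textbf{Step 2. Trial State:} Write $\gamma=VV^*$ with an isometry $V$ such that $D^{(\gamma)}V=V\epsilon$, where $\epsilon\ge0$ is a $q\times q$ matrix. By \eqref{apriori}, $\Ran\gamma\cap\gQ^0_-=\{0\}$. Since $L$ is a graph over $\gH^0_+$, the space $L\cap(\Ran\gamma+\gQ^0_-)$ has dimension $q$.

Let $X$ be an isometry onto this space, chosen such that $B:=V^*X\ge0$. Then
\[
X=VB+Y,\qquad Y=(1-\gamma)R,\qquad B^2+Y^*Y=1,
\]
with some $R:\cz^q\to\gQ^0_-$. Put $\gamma':=XX^*$ and $y:=\||D_0|^{1/2}R\|_2$. By \eqref{apriori},
\begin{equation}\label{lin}
\tr\big(D^{(\gamma)}(\gamma'-\gamma)\big)=\tr\big(\epsilon(B^2-1)\big)+\tr(R^*D^{(\gamma)}R)-\tr(R^*V\epsilon V^*R)\le-\tfrac12y^2 .
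\end{equation}

\textbf{Step 3. Interaction:} Let $\Delta:=X-V=R-VV^*R-V(1-B)$. We have $\|1-B\|_2\le\|Y^*Y\|_2\le y$ and $\||D_0|^{1/2}V\|\le C$. Therefore $\||D_0|^{1/2}\Delta\|_2\le Cy$. Moreover, $\Delta\Delta^*\le4$ has rank at most $q$, and
\[
\gamma'-\gamma=V\Delta^*+\Delta V^*+\Delta\Delta^* .
\]
Thus \eqref{Qbounds}, \eqref{apriori}, and Lemma \ref{l:screen} give $Q[\gamma'-\gamma,\gamma'-\gamma]\le C(q^{3/4}+q^{2/3})y^2$. With \eqref{expand} and \eqref{lin} we obtain
\[
e(\Lambda)\le\cE(\gamma')\le\cE(\gamma)-\tfrac14y^2 .
\]
Equality $e(\Lambda)=\cE(\gamma)$ forces $y=0$, i.e., $\gamma=\gamma'\le\Lambda$. The last claim follows because rotations of $\gamma$ are Dirac-Fock solutions of the same energy.
\end{proof}

For closed shells and weak interaction there is a Dirac-Fock solution which is a ground state for its own sea \cite{HS}. By Theorem \ref{t:DF}, this sea is then optimal among all stable seas.

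\subsection{Regular Seas}

\begin{definition}
For $0<\kappa\le1/6$, let $\cK_\kappa$ be the set of bounded $K:\gH^Z_+\to\gH^Z_-$ with
\[
\||D_Z|^{1/2}K|D_Z|^{-1/2}\|\le\kappa,\qquad \||D_Z|^{1/2}K^*|D_Z|^{-1/2}\|\le\kappa .
\]
The projections onto the graphs of these operators form the set $\cS_\kappa$ of \emph{regular seas}.
\end{definition}

From here on, $K$ always refers to this parametrization. By interpolation, $\|K\|\le\kappa$. The set $\cK_\kappa$ is convex, and compact in the weak operator topology.

We have $\Lambda=(1+K)(1+K^*K)^{-1}(1+K)^*$, where $1$ stands for the embedding of $\gH^Z_+$ in $\gH$. So $\Lambda$ leaves $\gQ$ invariant. For $y=u+Ku\in\gQ$,
\begin{equation}\label{coercive}
(y,D_Zy)\ge(1-\kappa^2)(u,D_Zu)\ge c\|y\|^2_\gQ ,
\end{equation}
and likewise $(y,D_Zy)\le-c\|y\|_\gQ^2$ on $L^\perp\cap\gQ$. Hence $\cS_\kappa\subset\cS$ by Lemma \ref{l:class}. Seas given by weak mean fields are regular (Lemma \ref{l:mean}).

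Let $\cU$ be the set of $q$-dimensional subspaces of $\gH^Z_+\cap\gQ$ on which $D_Z\le2$. For $K\in\cK_\kappa$ and $U\in\cU$, let $f(K,U)$ be the value of $\cE$ at the projection onto $(1+K)U$.

\begin{lemma}\label{l:red}
Let $\Lambda\in\cS_\kappa$. Then $e(\Lambda)=\inf_{U\in\cU}f(K,U)\le q$. If $\alpha q^{3/4}$ is small enough, then $e(\Lambda)$ is also the infimum of $\cE$ over the electron-positron states, i.e., over all $\gamma\in F$ with
\[
\Lambda-1\le\gamma\le\Lambda,\qquad[\gamma,\Lambda]=0,\qquad\tr\gamma=q .
\]
\end{lemma}

\begin{proof}
Let $\gamma$ be admissible in \eqref{e}. Diagonalize the form $D_Z$ on $\Ran\gamma$, and remove some orbitals, including all those of energy larger than $1$. The interaction is positive, so this lowers $\cE$ by at least the sum of the removed one-particle energies.

Since $1\in\sigma_{\rm ess}(D_Z)$, there are normalized $u_n\in\gH^Z_+$ with $u_n\rightharpoonup0$ and $(u_n,D_Zu_n)\to1$. After normalization, the vectors $u_n+Ku_n$ have energy at most $1+o(1)$, and they tend weakly to zero in $\gQ$. We refill the vacancies one at a time with such vectors. By the decoupling of \eqref{four}, each costs at most $1+o(1)$, and its overlap and its matrix elements of $D_Z$ with the other orbitals tend to zero.

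Removing all orbitals shows $e(\Lambda)\le q$. Removing only those above $1$ gives, for any $\varepsilon>0$, a projection of energy at most $\cE(\gamma)+\varepsilon$ with $D_Z\le1+\varepsilon$ on its range. By \eqref{coercive}, this range is $(1+K)U$ with $U\in\cU$.

Now let $\gamma=\gamma_+-\gamma_-$ be an electron-positron state, with $0\le\gamma_+\le\Lambda$ and $0\le\gamma_-\le1-\Lambda$. We may assume $\cE(\gamma)\le q$. By \eqref{coercive}, \eqref{Qbounds}, and $\gamma^2\le|\gamma|$, we have $\cE(\gamma)\ge c\tr(|D_0||\gamma|)$ for small $\alpha$. So $\tr(|D_0||\gamma|)\le Cq$.

Put $\gamma_e:=q\gamma_+/\tr\gamma_+$ and $\eta:=\gamma-\gamma_e$. Then \eqref{expand}, \eqref{Qbounds}, and Lemma \ref{l:screen} give
\[
\cE(\gamma)-\cE(\gamma_e)\ge\big(c-C\alpha q^{3/4}\big)\tr(|D_0||\eta|)\ge0 .
\]
Finally, $0\le\gamma_e\le\Lambda$ and $\tr\gamma_e=q$ imply $\cE(\gamma_e)\ge e(\Lambda)$ by Lieb's variational principle (\cite{Lieb}; see also \cite[Sections 3.2 and 3.3]{BFHS}).
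\end{proof}

\subsection{Concavity and Duality}

\begin{lemma}\label{l:concave}
If $\alpha q^{3/4}$ is small enough, then $f(\cdot,U)$ is concave on $\cK_\kappa$ for every $U\in\cU$.
\end{lemma}

\begin{proof}
Let $V$ be an isometry from $\cz^q$ onto $U$. We let $K$ move along a segment in $\cK_\kappa$ and denote derivatives by dots. Put
\begin{gather*}
T:=KV,\qquad Y:=\dot T,\qquad X:=V+T,\qquad N:=1+T^*T,\qquad S:=N^{-1},\\
A:=V^*|D_Z|V,\qquad B:=T^*|D_Z|T,\qquad y:=\||D_Z|^{1/2}Y\|_2 .
\end{gather*}
Then $\gamma=XSX^*$ and $\tr(D_Z\gamma)=\tr S(A-B)$. We have $0\le A\le2$, $0\le B\le2\kappa^2$, and $\|Y\|_2\le y$. Moreover $\|\dot N\|_2\le2\kappa y$, $\|\dot B\|_2\le2\sqrt2\kappa y$, and
\[
\dot S=-S\dot NS,\qquad\ddot S=2S\dot NS\dot NS-2SY^*YS .
\]
Dropping nonpositive terms, we find
\begin{align*}
\tr(D_Z\ddot\gamma)&=\tr\ddot S(A-B)-2\tr\dot S\dot B-2\tr(SY^*|D_Z|Y)\\
&\le\Big(16\kappa^2+4\kappa^2+8\sqrt2\kappa^2-\frac2{1+\kappa^2}\Big)y^2\le-y^2,
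\end{align*}
since $\kappa\le1/6$.

The second derivative of $Q[\gamma,\gamma]$ is $\tr(W^{(\gamma)}\ddot\gamma)+2Q[\dot\gamma,\dot\gamma]$. Since $\||D_0|^{1/2}X\|\le C$, Lemma \ref{l:screen} gives $\varphi^{(\gamma)}\le Cq^{3/4}|D_0|$. From
\[
\ddot\gamma=2YSY^*+2Y\dot SX^*+2X\dot SY^*+X\ddot SX^*
\]
we read off $\||D_0|^{1/2}\ddot\gamma|D_0|^{1/2}\|_1\le Cy^2$. Furthermore, $\dot\gamma=X\Delta^*+\Delta X^*$ with $\Delta:=YS+X\dot S/2$. Here $\||D_0|^{1/2}\Delta\|_2\le Cy$ and $XX^*\le2\gamma$. By \eqref{Qbounds} and \eqref{polar}, both terms are thus at most $Cq^{3/4}y^2$. Hence $\ddot f\le-(1-C\alpha q^{3/4})y^2\le0$.
\end{proof}

\begin{theorem}\label{t:dual}
There is $c_\nu>0$ such that the following holds for $0<\kappa\le1/6$ and $\alpha q^{3/4}\le c_\nu$.
\begin{enumerate}
\item[(i)] The energy $e$ is a concave function of $K\in\cK_\kappa$. It attains its maximum $M_\kappa$ on $\cS_\kappa$ at a rotation invariant sea.
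\item[(ii)] With $\mu$ running through the finitely supported probability measures on $\cU$,
\begin{equation}\label{duality}
M_\kappa=\inf_\mu\,\max_{K\in\cK_\kappa}\int f(K,U)\,\rd\mu(U).
\end{equation}
\item[(iii)] Assume also $\alpha q^{3/4}\le c_\nu\kappa$, and let $\gamma$ be a Dirac-Fock solution. Then $U_\gamma:=\Lambda^Z\Ran\gamma$ belongs to $\cU$, and $\cE(\gamma)=\max_{K\in\cK_\kappa}f(K,U_\gamma)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The function $f(\cdot,U)$ is concave and depends continuously on $KV\in\gQ^q$. It is therefore weakly upper semi-continuous. By Lemma \ref{l:red}, $e$ inherits both properties. So the maximizers form a nonempty compact convex subset of $\cK_\kappa$. This subset is invariant under the action of $SU(2)$, and the Haar average of any of its elements is an invariant maximizer. This proves (i).

The integral in \eqref{duality} is affine in $\mu$, and it is concave and upper semi-continuous in $K$ on a compact convex set. By Ky Fan's minimax theorem \cite{Fan}, the infimum and the maximum may be interchanged. With Lemma \ref{l:red} this gives (ii).

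By \eqref{apriori} and Lemma \ref{l:mean}, the positive spectral projection of $D^{(\gamma)}$ belongs to $\cS_\kappa$. Let $K_\gamma$ be its parameter, so that $\Ran\gamma=(1+K_\gamma)U_\gamma$. On this space $D_Z\le D^{(\gamma)}\le1$, and \eqref{coercive} gives $U_\gamma\in\cU$. The derivative of $f(\cdot,U_\gamma)$ at $K_\gamma$ is $\tr(D^{(\gamma)}\dot\gamma)$. It vanishes, because $\dot\gamma$ is off-diagonal with respect to $\gamma$ and $D^{(\gamma)}$ commutes with $\gamma$. Concavity now yields (iii).
\end{proof}

Thus the Dirac-Fock energies are the values of the functional in \eqref{duality} at certain point masses, whereas Mittleman's principle minimizes the same functional over all mixtures. By Theorem \ref{t:DF}, $M_\kappa=\cE(\gamma)$ holds exactly if $\gamma$ is a ground state for the rotation invariant maximizer.

\section{Correlated Electrons: Absence of Regular Maximizers}\label{s:corr}

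We now fix $q\ge2$ and $0<\nu<\sqrt3/2$ and take $\alpha$ small. The operator $D_Z$ is then independent of $\alpha$. In this section and in Appendix \ref{a:packets}, constants may depend on $q$ as well.

On $\bigwedge^q\gH$ and $\bigwedge^{q-1}\gH$ we use the norm $\|\Psi\|_*^2:=(\Psi,\sum_j|D_{Z,j}|\Psi)$. The form of $\cV:=\sum_{i<j}|\bx_i-\bx_j|^{-1}$ is bounded in this norm. The annihilation and creation operators fulfill
\begin{equation}\label{car}
\begin{gathered}
\|a(u)\Psi\|_*\le C\|u\|\|\Psi\|_*,\qquad\|a(g)\Psi\|\le C\|g\|_{\gQ^*}\|\Psi\|_*,\\
\|a^*(w)\Xi\|_*\le C\|w\|_\gQ\|\Xi\|_* .
\end{gathered}
\end{equation}

\subsection{Removing a Fast Electron}

Let $H_0:=\sum_jD_{Z,j}$ on $\bigwedge^q\gH^Z_+$. Its lowest eigenvalue $E_0$ is isolated and has a finite dimensional eigenspace $\cG_0$, with projection $\Pi_0$. Let $\epsilon_q$ be the $q$-th positive eigenvalue of $D_Z$, and let $\gM_0$ be the span of the eigenvectors with eigenvalues in $(0,\epsilon_q]$. Then $\cG_0\subset\bigwedge^q\gM_0$. The first order correction of $\Phi\in\cG_0$ is
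\[
\Phi^{(1)}:=-(H_0-E_0)^{-1}(1-\Pi_0)(\Lambda^Z)^{\otimes q}\,\cV\Phi .
\]
The following lemma, proved in Appendix \ref{a:packets}, is the place where correlation enters.

\begin{lemma}\label{l:fast}
For every $R>0$ there is a normalized $u_0\in\gH^Z_+\cap\gQ$, orthogonal to $\gM_0$, such that
\[
\|a(u_0)\Phi^{(1)}\|_*^2>R\,\|a(u_0)\Phi^{(1)}\|^2\qquad\text{for all }0\ne\Phi\in\cG_0 .
\]
\end{lemma}

For $\Lambda\in\cS_\kappa$, let $\gh$ be the form of $\sum_jD_{Z,j}+\alpha\cV-\emb(\Lambda)$ on the $H^{1/2}$-functions in $\bigwedge^q\gH$. It is nonnegative on $\bigwedge^qL$.

\begin{lemma}\label{l:pert}
For small $\kappa$ and $\alpha$ and all $\Lambda\in\cS_\kappa$, the operator $H_\Lambda$ has a spectral subspace $\cG$ of dimension $\dim\cG_0$ such that $\|\Phi\|_*\le C\|\Phi\|$ on $\cG$ and
\begin{equation}\label{gap}
\gh[\Theta]\ge c_1\|\Theta\|_*^2\qquad\text{on the complement of $\cG$ in $\textstyle\bigwedge^qL$.}
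\end{equation}
Given $R>0$, there are $c_R,C_R>0$ with the following property. If $\kappa$ and $\alpha$ are small enough, depending on $R$, then there is a normalized $u\in L$ with $\|u\|_\gQ\le C_R$ and
\begin{equation}\label{excited}
\|a(u)\Phi\|_*^2-R\,\|a(u)\Phi\|^2\ge c_R\,\alpha^2\|\Phi\|^2\qquad\text{for all }\Phi\in\cG .
\end{equation}
\end{lemma}

\begin{proof}
The unitary map $(1+K)(1+K^*K)^{-1/2}$ from $\gH^Z_+$ onto $L$ differs from the identity by $O(\kappa)$, both on $\gH$ and on $\gQ$. Transported by this map, the form of $H_\Lambda$ differs from that of $H_0$ by at most $C(\kappa+\alpha)\|\Psi\|_*^2$. By a Neumann series, the resolvents at a fixed distance from $\sigma(H_0)$ differ by $O(\kappa+\alpha)$ as maps from the dual of the form domain to the form domain. The same then holds for the Riesz projections and the reduced resolvents. This gives $\cG$ and \eqref{gap}.

Let $H'$ and $\cG'$ be the corresponding operator and subspace for the same sea without interaction, and let $\Pi'$ project onto $\cG'$. Let $\gM\subset L$ be the spectral subspace of $\Lambda D_Z\Lambda$ that arises in the same way from $\gM_0$. A state with an electron outside $\gM$ has energy at least $E_0+c$. Hence $\cG'\subset\bigwedge^q\gM$.

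Take $u_0$ from Lemma \ref{l:fast}, and let $u$ be its normalized projection onto $L\ominus\gM$. Then $\|u-u_0\|_\gQ\le C_R\kappa$ and $a(u)\Pi'=0$. If $\Phi\in\cG$ is an eigenvector with eigenvalue $E=E_0+O(\kappa+\alpha)$, then
\[
(1-\Pi')\Phi=-\alpha(H'-E)^{-1}(1-\Pi')\Lambda^{\otimes q}\cV\Phi .
\]
Consequently,
\[
\big\|\alpha^{-1}a(u)\Phi-a(u_0)(\Pi_0\Phi)^{(1)}\big\|_*\le C_R(\kappa+\alpha)\|\Phi\| .
\]
By linearity this extends to all of $\cG$. Since $\|\Pi_0\Phi\|\ge\|\Phi\|/2$ and $\cG_0$ is finite dimensional, \eqref{excited} follows from Lemma \ref{l:fast}.
\end{proof}

\subsection{Every Sea near the Furry Sea Can Be Improved}

\begin{theorem}\label{t:corr}
Assume $q\ge2$ and $0<\nu<\sqrt3/2$. There are $\kappa_0,\alpha_0,t_0,c>0$ such that for all $0<\alpha\le\alpha_0$, $\Lambda\in\cS_{\kappa_0}$, and $0<t\le t_0$, there is a regular sea $\Lambda'$ with
\[
\|\Lambda'-\Lambda\|_{\gQ\to\gQ}\le t\qquad\text{and}\qquad\emb(\Lambda')\ge\emb(\Lambda)+c\,t^2\alpha^2 .
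\]
In particular, $\cS_{\kappa_0}$ contains no local maximizer of $\emb$ on $\cS$.
\end{theorem}

\begin{proof}
We take $u$ from Lemma \ref{l:pert}, with $R$ to be fixed in Step 3. The constants $c_1,c_2,C_1,C_2$, and $C$ below do not depend on $R$.

\textbf{Step 1. The New Sea:} Choose orthonormal vectors $w_n^0\in\gH^Z_-$ in the spectral subspace $-2\le D_Z\le-1$. Let $w_n\in L^\perp$ be the normalization of $w_n^0-K^*w_n^0$. Then $\|w_n\|_\gQ\le C$ and $w_n\rightharpoonup0$. Put
\[
\Lambda':=\Lambda-|u\rangle\langle u|+\frac{|u+tw_n\rangle\langle u+tw_n|}{1+t^2} .
\]
We have $\|\Lambda'-\Lambda\|_{\gQ\to\gQ}\le C_Rt$. So $\Lambda'$ is regular if $\kappa_0$ and $t$ are small (Lemma \ref{l:mean}).

The range of $\Lambda'$ is $(1+t|w_n\rangle\langle u|)L$. Its $q$-electron states are therefore
\[
\Psi+tJ\Psi,\qquad J:=a^*(w_n)a(u),\qquad\Psi\in\textstyle\bigwedge^qL .
\]
We write $\Psi=\Phi+\Theta$ with $\Phi\in\cG$ and $\Theta\perp\cG$, and set $\Xi:=a(u)\Phi$. By \eqref{gap}, $\gh[\Psi]\ge c_1\|\Theta\|_*^2$.

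\textbf{Step 2. Linear Terms:} First,
\[
|\gh[\Phi,J\Psi]|\le\varepsilon_n\|\Psi\|_*^2\qquad\text{with }\varepsilon_n\to0 .
\]
Indeed, the functional $\gh[\Phi,\cdot]$ can be approximated in the dual norm by finite sums $G$ of Slater determinants. For these, $\|a(w_n)G\|\to0$. The claim follows from \eqref{car} and $\dim\cG<\infty$.

Since $a(w_n)\Theta=0$, we have $\gh[\Theta,J\Phi]=(a(D_Zw_n)\Theta,\Xi)+\alpha(\Theta,\cV a^*(w_n)\Xi)$. Hence \eqref{car} gives
\[
|\gh[\Theta,J\Phi]|\le C_1\|\Theta\|_*\big(\|\Xi\|+\alpha\|\Xi\|_*\big),\qquad|\gh[\Theta,J\Theta]|\le C\|\Theta\|_*^2 .
\]

\textbf{Step 3. Quadratic Term:} The state $J\Psi$ consists of one particle in $w_n$, whose energy is bounded, and the $(q-1)$-electron state $a(u)\Psi\in\bigwedge^{q-1}L$. Using $\cV\ge0$ and \eqref{coercive}, we get
\[
\gh[J\Psi]\ge2c_2\|a(u)\Psi\|_*^2-C\|a(u)\Psi\|^2\ge c_2\|\Xi\|_*^2-C_2\|\Xi\|^2-C\|\Theta\|_*^2 .
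\]
We now fix $R:=2(C_2+4C_1^2/c_1)/c_2$ and use
\[
2tC_1\|\Theta\|_*\big(\|\Xi\|+\alpha\|\Xi\|_*\big)\le\frac{c_1}2\|\Theta\|_*^2+\frac{4C_1^2}{c_1}t^2\big(\|\Xi\|^2+\alpha^2\|\Xi\|_*^2\big).
\]
For small $t$ and $\alpha$, the three steps yield
\[
\gh[\Psi+tJ\Psi]\ge\frac{c_1}4\|\Theta\|_*^2+\frac{c_2}2t^2\big(\|\Xi\|_*^2-R\|\Xi\|^2\big)-2t\varepsilon_n\|\Psi\|_*^2 .
\]
By \eqref{excited}, the right side is at least $(ct^2\alpha^2-2t\varepsilon_n)\|\Psi\|_*^2$. We choose $n$ so large that $4\varepsilon_n\le ct\alpha^2$. Since $\|\Psi+tJ\Psi\|\le C\|\Psi\|_*$, the theorem follows after replacing $t$ by $t/C_R$.
\end{proof}

By Lemma \ref{l:mean}, the theorem applies for small $\alpha$ to the Furry sea, to all Dirac-Fock seas, and to the sea $\chi_{[0,\infty)}(D^{(\delta)})$ of \cite{BFHS} for any fixed $\delta\in F$. In particular, it applies to the closed shell seas that solve Mittleman's problem in Hartree-Fock approximation.

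\section{Outlook}

Two questions remain open. The first concerns open shells. We do not know whether the maximizer of Theorem \ref{t:exist} can be chosen regular, or whether $M_\kappa$ is independent of $\kappa$.

The second concerns Theorem \ref{t:corr}, which is a result for weak interaction and for a neighborhood of the Furry sea. The only property of the ground state used in Appendix \ref{a:packets}, apart from its smoothness, is that two electrons meet with nonvanishing amplitude. We therefore expect the same conclusion for neutral atoms, but we have not proved it. Nor do we exclude that the correlated energy is maximized by a sea far from the Furry sea.

Within its range, the theorem shows that correlated electrons require a different rule. One must either restrict the competing seas or replace maximality by stationarity.

\appendix

\section{Some Estimates on Mean Fields}

\begin{lemma}\label{l:screen}
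If $\gamma\in F$ and $0\le\gamma\le1$, then
\[
\varphi^{(\gamma)}\le C\big(\tr|D_0|\gamma\big)^{3/4}|D_0|^{1/4},\qquad D[\rho_\gamma,\rho_\gamma]\le C(\tr\gamma)^{2/3}\tr(|D_0|\gamma).
\]
If $X,Y:\cz^q\to\gQ$ and $\eta:=XY^*+YX^*$, then
\begin{equation}\label{polar}
D[\rho_\eta,\rho_\eta]\le2\tr\big(\varphi^{(XX^*)}YY^*\big).
\end{equation}
\end{lemma}

\begin{proof}
Daubechies' inequality \cite{Daubechies} states that $\int\rho_\gamma^{4/3}\le C\tr(|D_0|\gamma)$. The Hardy-Littlewood-Sobolev and H\"older inequalities give
\[
\|\varphi^{(\gamma)}\|_{L^{12}}\le C\|\rho_\gamma\|_{L^{4/3}},\qquad D[\rho_\gamma,\rho_\gamma]\le C\|\rho_\gamma\|_{L^1}^{2/3}\|\rho_\gamma\|_{L^{4/3}}^{4/3}.
\]
Together with the embedding $H^{1/8}\subset L^{24/11}$, this proves the first two bounds.

For \eqref{polar}, let $\rho:=\rho_{XX^*}$ and $\sigma:=\rho_{YY^*}$. Then $|\rho_\eta|\le2\sqrt{\rho\sigma}$, and thus
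\[
|\rho_\eta(\bx)\rho_\eta(\by)|\le2\rho(\bx)\sigma(\by)+2\sigma(\bx)\rho(\by).\qedhere
\]
\end{proof}

\begin{lemma}\label{l:mean}
Assume $\nu<\sqrt3/2$, and let $\theta$ be small enough. An orthogonal projection $\Lambda$ with $\|\Lambda-\Lambda^Z\|_{\gQ\to\gQ}\le\theta$ belongs to $\cS_{C\theta}$. If $W$ is bounded and symmetric with $\pm W\le\theta|D_0|^{1/4}$, then $\chi_{[0,\infty)}(D_Z+W)\in\cS_{C\theta}$.
\end{lemma}

\begin{proof}
By duality and interpolation, $\Lambda-\Lambda^Z$ is also $O(\theta)$ on $\gQ^*$ and on $\gH$. The range of $\Lambda$ is then the graph of $(1-\Lambda^Z)\Lambda(\Lambda^Z\Lambda\Lambda^Z)^{-1}$, with the inverse taken on $\gH^Z_+$. This operator is $O(\theta)$ on $\gQ$ and on $\gQ^*$, which proves the first claim.

Let $R_t:=(D_Z-it)^{-1}$ for $t\in\rz$. A Neumann series gives
\[
(D_Z+W-it)^{-1}-R_t=R_t|D_Z|^{1/8}\,T_t\,|D_Z|^{1/8}R_t,\qquad\|T_t\|\le C\theta .
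\]
Since $\||D_Z|^sR_t\|\le C(1+|t|)^{s-1}$ for $0\le s\le1$, the norm of this difference on $\gQ$ is at most $C\theta(1+|t|)^{-11/8}$. Its integral over $t$ is $2\pi$ times the difference of the positive spectral projections. The second claim now follows from the first.
\end{proof}

\section{Proof of Lemma \ref{l:fast}}\label{a:packets}

Let $z$ be the third Cartesian coordinate, and put $P_\pm:=(1\pm\ba_3)/2$. By a \emph{packet} we mean a family $e^{ikz}f_k$, $k\to\infty$, where the $f_k$ are bounded in $C^\infty$ and supported in a fixed compact subset of $\rz^3\setminus\{0\}$. All error terms below are in $L^2$ and are uniform in normalized $\Phi\in\cG_0$. The elements of $\gM_0$ lie in $H^1$ and are smooth away from the origin.

\textbf{Step 1. The Orbital:} Let $f=P_+f\in C_0^\infty(\rz^3\setminus\{0\})\otimes\cz^4$, to be chosen in Step 4. Put
\[
p_k:=(2k)^{-6}(D_Z+k)^6e^{ikz}f .
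\]
Conjugation with $e^{ikz}$ turns $(D_Z+k)/2k$ into $P_++O(1/k)$. It turns $(D_Z-k)(D_Z+k)/2k$ into a differential operator whose coefficients are bounded in $k$ on the support of $f$. Hence $(D_Z-k)^lp_k$ is a packet for $0\le l\le6$, and $e^{-ikz}p_k=f+O(1/k)$ in $C^\infty$.

Let $\Pi$ be the projection onto $\gH^Z_+\ominus\gM_0$, and put $u_{k,l}:=\Pi(D_Z-k)^lp_k$. Since $|D_Z-k|\ge k-1$ on the range of $1-\Pi$,
\begin{equation}\label{almost}
u_{k,l}=(D_Z-k)^lp_k+O(k^{l-6}).
\end{equation}

\textbf{Step 2. The Equation for the Ion:} Put $\xi_l:=a(u_{k,l})\Phi^{(1)}$. Let $H_0'$ be the sum of the $D_{Z,j}$ on $\bigwedge^{q-1}\gH^Z_+$, and let $\Lambda^\otimes$ be the $(q-1)$-fold tensor power of $\Lambda^Z$. We apply $a(u_{k,l})$ to the equation defining $\Phi^{(1)}$. Since $a(u_{k,l})\Pi_0=0$, this gives
\begin{equation}\label{ion}
(H_0'+k-E_0)\xi_l=-\Lambda^\otimes b(u_{k,l})-\xi_{l+1},
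\end{equation}
where
\[
b(g):=\sqrt q\sum_{j=2}^q\int\frac{\overline{g(x_1)}\,\Phi(x_1,\dots,x_q)}{|\bx_1-\bx_j|}\,\rd x_1 .
\]
By Hardy's inequality, $\|b(g)\|\le C\|g\|$.

For $\sigma$ in a bounded subset of $C_0^\infty$, the Fourier transform shows that
\[
|\cdot|^{-1}*(e^{-ikz}\sigma)=4\pi k^{-2}e^{-ikz}\sigma+O(k^{-3})
\]
uniformly on $\rz^3$. Since $\Phi$ is a finite sum of products of elements of $\gM_0$, we obtain $b(g)=O(k^{-2})$ for every packet $g$. We also obtain $b(p_k)=4\pi k^{-2}G_k+O(k^{-3})$, where
\[
G_k:=\sqrt q\sum_{j=2}^qe^{-ikz_j}\sum_{s=1}^4\overline{f(\bx_j,s)}\,\Phi\big((\bx_j,s),x_2,\dots,x_q\big).
\]
The inverse of $H_0'+k-E_0$ is $O(1/k)$, and $\xi_4=O(1)$. So \eqref{almost} and \eqref{ion} give successively $\xi_3=O(k^{-1})$, $\xi_2=O(k^{-2})$, $\xi_1=O(k^{-3})$, and
\begin{equation}\label{xi0}
(H_0'+k-E_0)\xi_0=-4\pi k^{-2}\Lambda^\otimes G_k+O(k^{-3}).
\end{equation}

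\textbf{Step 3. The Partner Is Fast:} The function $G_k$ is a finite sum of products. In the $j$-th summand, the $j$-th factor has the form $e^{-ikz}h$ with $h\in C_0^\infty(\rz^3\setminus\{0\})\otimes\cz^4$, and the other factors lie in $\gM_0$. We have
\[
(D_Z\mp k)e^{-ikz}P_\mp h=O(1),\qquad\text{hence}\qquad\Lambda^Ze^{-ikz}h=e^{-ikz}P_-h+O(1/k).
\]
Let $G_k^-$ be obtained from $G_k$ by replacing each $h$ by $P_-h$, and put $\hat G_k:=\Lambda^\otimes G_k^-$. Then $\Lambda^\otimes G_k$, $G_k^-$, and $\hat G_k$ agree up to $O(1/k)$, and $(H_0'-k)\hat G_k=O(1)$. With \eqref{xi0} this yields
\begin{equation}\label{final}
\xi_0=-2\pi k^{-3}\big(\hat G_k+O(1/k)\big),\qquad\chi_{[0,k/2]}(H_0')\hat G_k=O(1/k).
\end{equation}

\textbf{Step 4. The Amplitude Does Not Vanish:} The lowest eigenspace of $D_Z$ in $\gH^Z_+$ is spanned by the two functions
\[
\phi_s=\big(g_1(|\bx|)\chi_s,\ ig_2(|\bx|)\,\boldsymbol\sigma\cdot\tfrac{\bx}{|\bx|}\chi_s\big),\qquad s=\uparrow,\downarrow,
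\]
with real $g_1,g_2$ and $g_1>0$. Since $q\ge2$, every $\Phi\in\cG_0$ equals $\phi_\uparrow\wedge\phi_\downarrow\wedge\Phi'$, where $\Phi'$ is built from $\gM_0\ominus\mathrm{span}\{\phi_\uparrow,\phi_\downarrow\}$.

We project the particles $3,\dots,q$ in $G_k^-$ onto this finite dimensional space. The terms with $j\ge3$ then tend to zero. The term $j=2$ becomes a nonzero constant times $e^{-ikz}h_0\otimes\Phi'$, where
\[
h_0:=(f^*\phi_\uparrow)P_-\phi_\downarrow-(f^*\phi_\downarrow)P_-\phi_\uparrow .
\]
On the positive $z$-axis, $P_\pm\phi_s=\frac12(g_1\pm ig_2)(\chi_s,\pm\sigma_3\chi_s)$. We choose $f=f_0\cdot(\chi_\uparrow,\chi_\uparrow)$, with a scalar function $f_0$ that does not vanish at some point of this half-axis. At that point $h_0=\overline{f_0}(g_1+ig_2)P_-\phi_\downarrow\ne0$. Hence $\|\hat G_k\|\ge c$ for large $k$.

Now \eqref{final} shows that $\xi_0\ne0$ and
\[
\|\xi_0\|_*^2=(\xi_0,H_0'\xi_0)\ge\frac k4\|\xi_0\|^2
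\]
for large $k$. The lemma follows with $u_0:=u_{k,0}/\|u_{k,0}\|$ and $k>4R$ large enough. \qed

\end{document}
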